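# Stable states in dumbbell domains: an exact count for degenerate potentials and asymptotics to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morini and Slastikov counted the stable solutions of $\Delta u=W'(u)$ with Neumann conditions in planar dumbbells with smooth convex bulks, assuming that every critical point of $W$ is nondegenerate. We determine the count for a class of potentials that contains all real-analytic multi-well potentials. It is twice the number of inversions in the sign sequence of $W'$. This holds in every dimension, for all convex bulks, and for necks of arbitrary shape satisfying a Faber–Krahn condition with an optimal threshold. We also show that one number, the conductance, governs the leading-order asymptotics in all short-neck regimes. In the plane we expand the solution and its energy to all orders.

## 1. Introduction

Let
$$F(u)=F(u;\Omega)=\int_\Omega \tfrac12|\nabla u|^2+W(u).$$
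A *solution* is a function $u\in H^1(\Omega)\cap L^\infty(\Omega)$ such that
$$\int_\Omega\nabla u\cdot\nabla\zeta+W'(u)\zeta=0\qquad\text{for all }\zeta\in H^1(\Omega).\tag{1}$$
It is *stable* if $Q_u(\varphi)=\int_\Omega|\nabla\varphi|^2+W''(u)\varphi^2\ge0$ on $H^1(\Omega)$. A *pattern* is a nonconstant stable solution.

### Previous results

Smooth bounded convex domains have no patterns [CH, M], whereas dumbbells may have them [M, HV].

The best classification I know is that of Morini and Slastikov [MS15, Theorem 3.12]. They join two smooth convex planar domains, flat near the junctions, by the neck
$$\{|x|\le\varepsilon,\ -\delta f_2(x/\varepsilon)<y<\delta f_1(x/\varepsilon)\},\qquad \varepsilon,\delta\to0,\tag{2}$$
where $f_1,f_2$ are fixed positive $C^{1,\gamma}$ functions. If $tW'(t)>0$ for large $|t|$ and all critical points of $W$ are nondegenerate, there are exactly $n_W(n_W-1)$ patterns. Here $n_W$ is the number of local minima of $W$.

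General perturbation theorems [AC, ACL, BGV] continue *hyperbolic* equilibria under many domain perturbations in any dimension. They do not count the solutions that arise from a degenerate equilibrium. Le [L] proved that the Allen–Cahn equation has finitely many stable solutions on every bounded Lipschitz domain, without determining their number.

The leading-order behaviour of the patterns has been found regime by regime for particular neck shapes, in the plane [MS12, MS15] and in three dimensions [KS, CFM]. For example, if $\delta/\varepsilon\to\ell\in(0,\infty)$ in (2), the pattern joining wells $\alpha,\beta$ has excess energy
$$\frac{\pi(\beta-\alpha)^2}{4|\log\varepsilon|}+o\Big(\frac1{|\log\varepsilon|}\Big).\tag{3}$$

### Setting

Let $W\in C^2(\mathbb R)$ satisfy the following conditions.

* **(W1)** $W'$ has finitely many zeros $c_1<\dots<c_L$, is negative on $(-\infty,c_1)$, and is positive on $(c_L,\infty)$.
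* **(W2)** There is $\theta\in(0,1)$ such that, whenever $W'(c)=W''(c)=0$, we have $|W'(t)|\le\theta|t-c||W''(t)|$ near $c$.

Condition (W2) is vacuous for the potentials in the classification of [MS15]. It holds for every smooth $W$ whose critical points have finite order, and so for every analytic $W$ satisfying (W1). It also allows flat wells such as $e^{-1/t^2}$. Put
$$\Lambda=\max_{[c_1,c_L]}(W'')^-,\qquad M=\max_{[c_1,c_L]}|W''|,$$
$$\operatorname{inv}(W)=\#\{(i,l):\ i<l,\ W'>0\text{ on }(c_i,c_{i+1}),\ W'<0\text{ on }(c_l,c_{l+1})\}.$$

Fix bounded connected Lipschitz domains $D_1,\dots,D_k\subset\mathbb R^n$, $n\ge2$, called the *chambers*. Let $\Omega=\Omega_j$ be a sequence of connected open sets, each containing disjoint congruent copies of the chambers. We identify the copies with the $D_i$ and put $D=\bigcup D_i$. The *neck* is $N=\Omega\setminus D$. No regularity of $\partial\Omega$ is assumed.

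We suppress $j$. Limits are taken as $j\to\infty$, and assertions are for large $j$. The mean of $\varphi$ on $D_i$ is denoted by $\bar\varphi_i$. We assume:

* **(G1)** $|N|\to0$.
* **(G2)** For each $i$, $\inf\{\int_\Omega|\nabla \varphi|^2:\ \bar\varphi_i=1,\ \bar\varphi_l=0\text{ for }l\ne i\}\to0$.
* **(G3)** There are fixed $\tau,\mu_0>0$ such that $\int_\Omega|\nabla\varphi|^2\ge\tau\int_\Omega\varphi^2$ for all $\varphi\in H^1(\Omega)$ with $|\{\varphi\ne0\}|\le\mu_0$.

Section 2 shows that the necks (2) satisfy these conditions for every $\tau$. Thin straight tubes of fixed length $\ell$ satisfy them for every $\tau<\pi^2/\ell^2$.

For a vector $a=(a_1,\dots,a_k)$ of critical points of $W$, write
$$\alpha=\min a_i,\qquad\beta=\max a_i,\qquad F_0=\sum|D_i|W(a_i).$$
Call $a$ *admissible* if $\alpha<\beta$ and every $a_i$ is a local minimum point of the restriction $W|_{[\alpha,\beta]}$. In particular, $\alpha$ and $\beta$ may be inflection points of $W$. We write $u\to a$ if $\|u-a_i\|_{L^2(D_i)}\to0$ for all $i$.

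### New results

**Theorem 1.** Assume (W1), (W2) and (G1)–(G3) with $\tau>\Lambda$. There is $\tau_0$, depending only on $W$, such that the following hold.

**(a)** Let $a$ be admissible, and suppose that $a$ takes only two values or that $\tau>\tau_0$. Then there are patterns $u^a\to a$. They satisfy $\alpha<u^a<\beta$, have coercive second variation, and are strict $L^1$-local minimizers. Every sequence of stable solutions converging to $a$ eventually equals $u^a$.

**(b)** If $k=2$ and the chambers are convex, every pattern is one of the $u^a$. Thus
$$\#\{\text{patterns}\}=2\operatorname{inv}(W).$$

**(c)** Let $k$ be arbitrary, the chambers convex, and $\tau>\tau_0$. If every degenerate critical point of $W$ is a local minimum, there are exactly $n_W^k-n_W$ patterns.

When the signs of $W'$ alternate, $2\operatorname{inv}(W)=n_W(n_W-1)$, so (b) contains the Morini–Slastikov classification. Their formula fails in general. For $W'(t)=t(t^2-1)(t^2-\frac14)^2$ there are two wells but **eight** patterns.

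**Proposition 2 (sharpness).**

**(i)** Let $W=(1-t^2)^2/4$, so that $\Lambda=1$ and $2\operatorname{inv}(W)=2$. For every $\tau\in(0,1)$ there are planar domains with two convex chambers, satisfying (G1)–(G3), that have at least four patterns.

**(ii)** Condition (W2) cannot be dropped. There is $W\in C^\infty$ satisfying (W1), with three critical points, whose number of patterns tends to infinity on the Morini–Slastikov domains with $\delta=\varepsilon$.

For the asymptotic results, let $k=2$ and keep the hypotheses of Theorem 1. The chambers need not be convex. Let $a=(\alpha,\beta)$ be admissible, $u=u^a$, and $b=\beta-\alpha$. Define the *conductance*
$$\kappa=\min\Big\{\int_\Omega|\nabla h|^2:\ \bar h_1=0,\ \bar h_2=1\Big\},$$
and let $h$ be the minimizer. Neither depends on $W$. Call the neck *short* if
$$\int_N\varphi^2\le\eta\|\varphi\|^2_{H^1(\Omega)}\quad\text{for all }\varphi\in H^1(\Omega),\qquad\text{with }\eta\to0.$$
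The necks (2) are short in all regimes.

**Theorem 3.** For short necks in any dimension,
$$\int_\Omega|\nabla u-b\nabla h|^2=o(\kappa),\qquad F(u)=F_0+\tfrac12b^2\kappa+o(\kappa)+O(|N|).$$

We write $O(\kappa^\infty)$ for a quantity that is $O(\kappa^J)$ for every $J$.

**Theorem 4.** Let $n=2$ and $W\in C^\infty$, and let $W'$ vanish to finite order $\nu_i$ at $a_i$. Suppose that $\Omega\cap\partial D_i\subset B_\delta(x_i)$ for fixed points $x_i\in\partial D_i$, and that $\delta+|N|=O(\kappa^\infty)$. Put $s=\kappa^{1/\operatorname{lcm}(\nu_1,\nu_2)}$. Then, for all $J$ and all $p<\infty$,
$$u=\sum_{l<J}U_ls^l+O(s^J)\ \text{ in }L^p(D),\qquad F(u)=\sum_{l<J}e_ls^l+O(s^J).$$
The coefficients depend only on $W,a,D_i,x_i$, and **not on the neck**.

If $\nu_1=\nu_2=1$, then
$$F(u)=F_0+\frac{b^2}{2(\kappa^{-1}+\rho)}+\frac{b^3T}{6}\kappa^3+O(\kappa^4),\tag{4}$$
where $\rho$ and $T$ are the Green's function integrals in (17).

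For the necks (2), the geometric hypotheses of Theorem 4 hold whenever $\varepsilon/\delta\le|\log\delta|^C$. This includes the thick, normal, supercritical and critical regimes of [MS15]. For $\delta=\ell\varepsilon$ we show that
$$\kappa^{-1}=\tfrac2\pi|\log\varepsilon|+\text{const}+O(\varepsilon^{1/5}),\tag{5}$$
so (3) becomes the first term of a complete expansion.

The constrained minimization in Lemma 7 follows [KS, MS15], and Lemma 5 adapts [CH, M]. Collecting logarithms in one parameter is an idea known from linear eigenvalue problems [WHK]. The main new steps are Lemmas 6 and 8, which replace hyperbolicity.

## 2. Geometric preliminaries

**Cutoffs.** Take near-minimizers in (G2), apply Poincaré's inequality on each chamber, and truncate. With (G1), this gives $h_i\in H^1(\Omega)$ such that
$$0\le h_i\le1,\qquad\|\nabla h_i\|_2\to0,\qquad\|h_i-1_{D_i}\|_{L^2(\Omega)}\to0.$$
Hence, for $\zeta\in C_c^\infty(\mathbb R^n)$ fixed in the coordinates of $D_i$,
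$$\|h_i\zeta-1_{D_i}\zeta\|_2+\|\nabla(h_i\zeta)-1_{D_i}\nabla\zeta\|_2\to0.\tag{6}$$

**Poincaré inequality.** If $t=(2/\mu_0)^{1/2}\|\varphi\|_{L^2(D)}$, then $|\{|\varphi|>t\}|\le\mu_0$. Applying (G3) to $(|\varphi|-t)^+$, and Poincaré's inequality on the chambers, gives
$$\|\varphi\|_{L^2(\Omega)}\le C\Big(\|\nabla\varphi\|_2+\sum|\bar\varphi_i|\Big).\tag{7}$$
For $k=2$ it follows that $h$ exists and is bounded in $H^1$. Moreover $0<\kappa\to0$, and
$$\int_\Omega\nabla h\cdot\nabla\zeta=\kappa(\bar\zeta_2-\bar\zeta_1)\qquad(\zeta\in H^1(\Omega)).\tag{8}$$

**Examples.** Points have zero capacity, so (G2) holds if each $\Omega\cap\partial D_i$ lies in a ball of vanishing radius.

Suppose next that, for some $\lambda\in(0,\infty]$ and uniformly in $\varphi$,
$$\int_N\varphi^2\le\lambda^{-1}\|\nabla\varphi\|_2^2+o(1)\|\varphi\|_{H^1(\Omega)}^2.\tag{9}$$
Then (G3) holds for every $\tau<\lambda$, with $\mu_0$ small. Indeed, if $|\{\varphi\neq0\}|\le\mu_0$, the Hölder and Sobolev inequalities give $\int_D\varphi^2\le C\mu_0^{1/n}\|\varphi\|_{H^1}^2$.

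For the neck (2), integrate along the curves $s\mapsto(\varepsilon s,\ \delta(tf_1(s)-(1-t)f_2(s)))$, $0<t<1$. This gives
$$\int_N\varphi^2\le C(\varepsilon+\delta)^2\int_N|\nabla\varphi|^2+C\varepsilon\int_{\partial D_2}\varphi^2,$$
so the neck is short, with $\eta=O(\varepsilon+\delta)$.

For a thin straight tube of length $\ell$, apply
$$\|f\|_2\le\frac\ell\pi\|f'\|_2+\sqrt\ell\,(|f(0)|+|f(\ell)|)$$
on each line parallel to the axis. The end terms are $o(1)\|\varphi\|_{H^1}$, because traces on $\partial D_i$ are bounded in $L^p$ for some $p>2$. Thus (9) holds with $\lambda=\pi^2/\ell^2$.

## 3. Proof of Theorem 1

Testing (1) with $(u-c_L)^+$ and $(c_1-u)^+$ shows that $c_1\le u\le c_L$ for every solution. Testing with $u$ then bounds $\|\nabla u\|_2$. Solutions are $C^1$ in the interior.

Fix $r>0$ so small that:

* the intervals $[c_i-r,c_i+r]$ are disjoint;
* (W2) holds on those with $W''(c_i)=0$;
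* $\frac12W''(c_i)\le W''\le2W''(c_i)$ on those with $W''(c_i)>0$.

We use the divided difference $W'[s,t]=\int_0^1W''(s+\vartheta(t-s))\,d\vartheta$.

**Lemma 5.** If the chambers are convex, every sequence of stable solutions has a subsequence with $u\to a$, where $W'(a_i)=0$ and $W''(a_i)\ge0$.

*Proof.* Pass to a weak $H^1(D_i)$ limit $U$. Testing with $h_i\zeta$ and using (6), we see that $U$ is a stable solution on $D_i$. It remains to show that $U$ is constant.

On a bounded convex domain, a Neumann solution belongs to $H^2$ and satisfies $\int|D^2U|^2\le\int(\Delta U)^2$. See [G, Theorem 3.1.1.1 and the proof of Theorem 3.2.1.3]. Therefore
$$\sum_lQ_U(\partial_lU)\le\int_{D_i} W'(U)^2+W''(U)|\nabla U|^2=0,$$
where the equality is (1) tested with $W'(U)$.

So each $\partial_lU$ lies in the kernel of the nonnegative form $Q_U$. If $U$ is nonconstant, this kernel is spanned by a positive function $\phi$, and we may write $\nabla U=\phi e$ with $|e|=1$. By convexity $U=g(x\cdot e)$, where $g''=W'(g)$ up to the endpoints of the interval of definition.

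The Neumann conditions for $U$ and $\phi$ give $g'\,e\cdot\mathbf n=g''\,e\cdot\mathbf n=0$ almost everywhere on $\partial D_i$. Since $e\cdot\mathbf n\ne0$ on a set of positive measure, $g'=W'(g)=0$ at some point. By ODE uniqueness $g$ is constant, a contradiction. ∎

**Lemma 6 (confinement).** Let $u\to a$ be stable solutions, where $W'(a_i)=0$ and $W''(a_i)\ge0$. Then $\alpha\le u\le\beta$. If the solutions are nonconstant, then $\alpha<u<\beta$, $W'>0$ on $(\alpha,\alpha+r]$, and $W'<0$ on $[\beta-r,\beta)$.

*Proof.* By symmetry it suffices to treat $\alpha$. To prove $u\ge\alpha$, we may assume $\alpha>c_1$.

Put $\phi=(\alpha-u)^+$ and $f(t)=W'(\alpha-t)$. Then $f'\le\Lambda$ on $[0,\alpha-c_1]$. Fix $\sigma\in(0,r/2]$, to be chosen independently of $j$, and set
$$\psi=(\phi-\sigma)^+,\qquad g=\min(\phi,\sigma),\qquad\mu=|\{\phi>\sigma\}|.$$
Since $|\{\phi>\sigma/2\}|\to0$, (G3) applies to $\psi$ and to $(g-\sigma/2)^+$. Testing (1) with $\psi$ gives
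$$\tau\|\psi\|_2^2\le\int|\nabla\psi|^2=\int f(\phi)\psi\le f(\sigma)\int\psi+\Lambda\|\psi\|_2^2.\tag{10}$$

*Case 1: $f<0$ on $(0,r]$.* Then (10) gives $\psi=0$. The identity $\int|\nabla\phi|^2=\int f(\phi)\phi$ now forces $\phi=0$.

*Case 2: $f>0$ on $(0,r]$.* Since $W''(\alpha)\ge0$, we have $f'(0)=0$. By (W2), $f'$ does not vanish on $(0,r]$. Hence $f'>0$ and $f(t)\le\theta tf'(t)$ there.

Set
$$A=\int|\nabla g|^2=\int f(\phi)g.$$
In what follows, $C$ is independent of $\sigma$ and $j$. By (G3) and (10),
$$\mu\le\frac{4A}{\tau\sigma^2},\qquad\|\psi\|_2\le\frac{f(\sigma)\sqrt\mu}{\tau-\Lambda}.$$
Consequently
$$\int_{\{\phi>\sigma\}}f(\phi)\le f(\sigma)\mu+\Lambda\int\psi\le Cf(\sigma)\mu,\qquad|\{\phi>r\}|\le Cf(\sigma)^2\mu.$$
Stability gives
$$0\le Q_u(g)\le A-\frac1\theta\int_{\{\phi\le\sigma\}}f(\phi)\phi+M\sigma^2|\{\phi>r\}|.$$
The integral here equals $A-\sigma\int_{\{\phi>\sigma\}}f(\phi)$. Therefore
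$$(\theta^{-1}-1)A\le C\Big(\frac{f(\sigma)}\sigma+f(\sigma)^2\Big)A.$$
Because $f'(0)=0$, a small fixed $\sigma$ forces $A=0$. So $g$ is constant, and $g\le\sigma/2$ since $|\{\phi>\sigma/2\}|\to0$. Then $\phi=g$, and $\int f(\phi)g=0$ gives $\phi=0$.

Thus $u\ge\alpha$ in both cases. If $u$ is nonconstant, the strong maximum principle gives $u>\alpha$. If $W'$ were negative on $(\alpha,\alpha+r]$, testing with $\zeta=(\alpha+r-u)^+\not\equiv0$ would give $\int|\nabla\zeta|^2=\int W'(u)\zeta<0$, which is impossible. ∎

**Lemma 7 (existence).** For every admissible $a$ there are stable solutions $u\to a$ with $\alpha<u<\beta$. This does not require (G3).

*Proof.* Let $U\in H^1(D_i)$ satisfy $\alpha\le U\le\beta$ and $\|U-a_i\|_2\le d_0$. Put $\psi=(|U-a_i|-r/2)^+$. Then
$$W(U)-W(a_i)\ge-C\psi^2,\qquad|\{\psi\ne0\}|\le4d_0^2/r^2.$$
For small $d_0$, the Sobolev inequality on $D_i$ yields
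$$F(U;D_i)-|D_i|W(a_i)\ge\tfrac14\int_{D_i}|\nabla U|^2.$$
The left side is also positive for constant $U\ne a_i$. So $a_i$ is the unique minimizer in this class.

Let $\Pi$ be the projection of $\mathbb R$ onto $[\alpha,\beta]$. Then $\widetilde W=W\circ\Pi\in C^{1,1}$. Minimize the corresponding energy over
$$\{v\in H^1(\Omega):\|v-a\|_{L^2(D)}\le d_0\}.$$
Applying $\Pi$ increases neither this energy nor the distance to $a$. Local compactness and dominated convergence therefore give a minimizer $u$ with values in $[\alpha,\beta]$.

The competitors $\Pi(\sum a_ih_i)$ have energy tending to $F_0$. By lower semicontinuity on the chambers and the first paragraph, $u\to a$. The constraint is thus inactive, and $u$ is a solution. The strong maximum principle gives $\alpha<u<\beta$. Hence $\widetilde W$ is $C^2$ near each value $u(x)$, and dominated convergence in the second difference quotient gives $Q_u\ge0$. ∎

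**Lemma 8 (positivity).** Under the assumptions of Theorem 1(a), let $u,v\to a$ be solutions with values in $(\alpha,\beta)$, and put $V=W'[u,v]$. Then
$$\int_\Omega|\nabla\varphi|^2+V\varphi^2>0\qquad\text{for all }\varphi\in H^1(\Omega)\setminus\{0\}.$$

*Proof. Step 1: a Hardy inequality.* Put
$$d(t)=\min(t-\alpha,\beta-t),\qquad P(t)=|W'(t)|/d(t)\le M.$$
For $s>0$, let $K(t)=(\beta-t+s)^{-1}-(t-\alpha+s)^{-1}$. Then $K^2\le K'$, $|K|\le1/d$, and $K'\ge(d+s)^{-2}$. For bounded $\varphi\in H^1$, testing (1) with $K(u)\varphi^2$ gives
$$\int K'(u)|\nabla u|^2\varphi^2\le\frac12\int K'(u)|\nabla u|^2\varphi^2+2\int|\nabla\varphi|^2+\int P(u)\varphi^2.$$
Letting $s\to0$, we obtain
$$\int\frac{|\nabla u|^2}{d(u)^2}\varphi^2\le4\int|\nabla\varphi|^2+2\int P(u)\varphi^2.\tag{11}$$
The same inequality holds for $v$.

*Step 2: the potential near the values $a_i$.* Let $E$ be the set where $u$ and $v$ are both within $r$ of the same entry $c$ of $a$. Let $B=\Omega\setminus E$. We claim that
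$$P(u)+P(v)\le8V\quad\text{on }E.\tag{12}$$
For $t\in(\alpha,\beta)$ with $|t-c|\le r$, we have $d(t)\ge|t-c|$ and $(t-c)W'(t)\ge0$. If $W''(c)>0$, the claim follows from the choice of $r$.

Suppose $W''(c)=0$. By (W2), $W'(t)/(t-c)$ increases with $|t-c|$ on each relevant side of $c$, and it is at most $W''(t)$. If $u,v$ lie on the same side of $c$, this gives $V\ge\max(P(u),P(v))$.

If they lie on opposite sides, then $\alpha<c<\beta$ and $d(u),d(v)\ge r$. In that case $V\ge(|W'(u)|+|W'(v)|)/(2r)$, which again gives (12).

*Step 3: a cutoff.* For $0<\sigma<r$, let $\chi=0$ on $[0,\sigma]$, $\chi=1$ on $[r,\infty)$, and $\chi(t)=\log(t/\sigma)/\log(r/\sigma)$ in between. Set
$$X=\min_i\ \max\{\chi(|u-a_i|),\chi(|v-a_i|)\}.$$
Then $0\le X\le1$, $X=1$ on $B$, and $|\{X\ne0\}|\to0$. Moreover
$$|\nabla X|^2\le\epsilon_0^2\Big(\frac{|\nabla u|^2}{d(u)^2}+\frac{|\nabla v|^2}{d(v)^2}\Big).$$
If $a$ takes only two values, this holds with $\epsilon_0=1/\log(r/\sigma)$, which is as small as we wish. In general, take $\sigma=r/e$ and $\epsilon_0=e(c_L-c_1)/r$. With a suitable definition of $\tau_0(W)$, we may thus assume in both cases that
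$$\sqrt\tau>2\epsilon_0\sqrt M+(1+4\epsilon_0)\sqrt\Lambda.\tag{13}$$

*Step 4: conclusion.* For bounded $\varphi\in H^1$, put
$$S=\int_\Omega|\nabla\varphi|^2+\int_EV\varphi^2,\qquad I=\int_B\varphi^2.$$
By (11) and (12), $\|\varphi\nabla X\|_2^2\le\epsilon_0^2(16S+4MI)$. Applying (G3) to $X\varphi$ gives
$$\sqrt{\tau I}\le(1+4\epsilon_0)\sqrt S+2\epsilon_0\sqrt{MI}.$$
By (13), $S\ge\tau'I$ for some $\tau'>\Lambda$. Hence, for some $c_0>0$,
$$\int|\nabla\varphi|^2+V\varphi^2\ge S-\Lambda I\ge c_0\Big(\int_\Omega|\nabla\varphi|^2+\int_B\varphi^2\Big).$$
This extends to all of $H^1$ by truncation. Finally $|B|>0$, because $u$ is continuous on the connected set $\Omega$ and takes values near both $\alpha$ and $\beta$. ∎

**Proof of (a).** Lemma 7 provides $u=u^a$. If $v\to a$ is stable, then $\alpha<v<\beta$ by Lemma 6. Subtracting the two equations and testing with $u-v$ gives
$$\int|\nabla(u-v)|^2+W'[u,v](u-v)^2=0.$$
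Lemma 8 yields $u=v$. It also shows that $Q_u(\varphi)>0$ for $\varphi\ne0$.

Now fix $j$. We claim that if $-\Lambda\le V_l\le M$, $V_l\to W''(u)$ in measure, and $\|\varphi_l\|_2=1$, then
$$\liminf_{l\to\infty}\int|\nabla\varphi_l|^2+V_l\varphi_l^2>0.$$
We may assume that $\varphi_l\to\varphi$ weakly in $H^1$ and in measure. Put $z_l=\varphi_l-\varphi$. Applying (G3) to $(|z_l|-t)^+$ and letting $t\to0$ gives $\liminf(\|\nabla z_l\|_2^2-\tau\|z_l\|_2^2)\ge0$. The lower limit in the claim is therefore at least
$$Q_u(\varphi)+(\tau-\Lambda)(1-\|\varphi\|_2^2)>0.$$

Taking $V_l=W''(u)$ proves coercivity. Suppose next that $v_l\to u$ in $L^1$, $v_l\ne u$, and $F(v_l)\le F(u)$. Truncation to $[c_1,c_L]$ preserves these properties. By Taylor's formula,
$$2(F(v_l)-F(u))=\int|\nabla(v_l-u)|^2+V_l(v_l-u)^2,$$
where $V_l=2\int_0^1(1-t)W''(u+t(v_l-u))\,dt$. This contradicts the claim.

**Proof of (b) and (c).** Suppose that, along a subsequence, there are patterns different from all the $u^a$. By Lemma 5 we may assume that they converge to some $a$. By Lemma 6, $\alpha<\beta$, and both are local minimum points of $W|_{[\alpha,\beta]}$.

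If $k=2$, this says that $a$ is admissible. In case (c), $W''(a_i)\ge0$ forces every $a_i$ to be a local minimum, so $a$ is again admissible. Either way, (a) is contradicted.

It remains to count. The pair $(c_i,c_{l+1})$, $i\le l$, is admissible exactly when $W'>0$ on $(c_i,c_{i+1})$ and $W'<0$ on $(c_l,c_{l+1})$. Each such pair can be assigned to the chambers in two ways, which gives (b). In (c), the admissible vectors are the $n_W^k-n_W$ nonconstant vectors of local minima. ∎

## 4. Proof of Theorem 3

We first show that
$$\|h-\bar h_i\|_{L^2(D_i)}=o(\sqrt\kappa).\tag{14}$$
The functions $(h-\bar h_i)/\sqrt\kappa$ are bounded in $H^1(D_i)$. Test (8) with $h_i\zeta$ and divide by $\sqrt\kappa$. By (6), every weak limit $H$ satisfies $\int_{D_i}\nabla H\cdot\nabla\zeta=0$ for all $\zeta$. Since $H$ has mean zero, $H=0$, and Rellich's theorem gives (14).

Put $z=u-\bar u_1-(\bar u_2-\bar u_1)h$. Then $\bar z_1=\bar z_2=0$, so $\int\nabla h\cdot\nabla z=0$. On $D_i$ let $V=W'[\bar u_i,u]$. Testing (1) with $z$ gives
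$$\|\nabla z\|_2^2=-\int_NW'(u)z-\sum_i\int_{D_i}V\big(z+(\bar u_2-\bar u_1)(h-\bar h_i)\big)z.$$
The function $V$ is bounded and tends to $W''(a_i)\ge0$ in measure. By the Hölder and Sobolev inequalities, $\int_DV^-z^2=o(1)\|z\|^2_{H^1}$. Together with (7), (14) and shortness, this gives
$$\|z\|_{H^1}\le o(\sqrt\kappa)+C\eta\|W'(u)\|_{H^1}.\tag{15}$$
So far we have used (1) only for test functions with mean zero on both chambers.

Testing (1) with $W'(u)$ gives $\|W'(u)\|_2^2\le\Lambda\|\nabla u\|_2^2$. Hence $\|W'(u)\|_{H^1}\le C(\sqrt\kappa+\|\nabla z\|_2)$, and (15) yields $\|z\|_{H^1}=o(\sqrt\kappa)$. Since $\bar u_2-\bar u_1\to b$, the first assertion follows.

We also obtain $\|u-\bar u_i\|_{L^2(D_i)}^2=o(\kappa)$. By Taylor's formula and admissibility,
$$\int_{D_i}W(u)=|D_i|W(\bar u_i)+o(\kappa)\ge|D_i|W(a_i)+o(\kappa).$$
This proves the lower bound for $F(u)$. For the upper bound, use the competitor $\Pi(\alpha+bh)$ in Lemma 7, together with (14) and $W'(a_i)=0$. ∎

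## 5. Proof of Theorem 4

Put $m_i=W''(a_i)\ge0$, $\sigma_1=1$ and $\sigma_2=-1$. Error terms for functions are understood in every $L^p(D_i)$ with $2\le p<\infty$.

### Green's functions

Let $R_ig$ be the mean-zero solution of $-\Delta\psi=g-\bar g_i$ in $D_i$ with Neumann conditions.

We use the following form of Gröger's theorem [Gr]. On a bounded Lipschitz domain, the Neumann operator $1-\Delta:W^{1,\tilde p}\to(W^{1,\tilde p'})^*$ is an isomorphism for $\tilde p>2$ close to $2$.

In the plane it follows that, for each $p$, $R_i$ maps $L^{p'}$ boundedly into $W^{1,\tilde p}\subset C^{0,\gamma}$ for some $\tilde p>2$, where $\gamma=1-2/\tilde p$. By duality, $R_i:L^1\to L^p$ is bounded. There is also a mean-zero function $G_i\in\bigcap_{p<\infty} L^p(D_i)$ with
$$\int_{D_i}G_ig=(R_ig)(x_i).\tag{16}$$
Since $R_i\ge0$ on $L^2$ and maps $L^2$ into $L^p$, the operator $1+m_iR_i$ is invertible on each $L^p$.

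If $m_i>0$, let $S_i=(m_i-\Delta)^{-1}$ with Neumann conditions, and define $\Gamma_i$ by $\int\Gamma_ig=(S_ig)(x_i)$. The constants in (4) are
$$\begin{aligned}\rho&=\rho_1+\rho_2,\qquad\rho_i=\frac1{m_i|D_i|}-m_i\int_{D_i}\Gamma_iG_i,\\ T&=W'''(\alpha)\int_{D_1}\Gamma_1^3-W'''(\beta)\int_{D_2}\Gamma_2^3.\end{aligned}\tag{17}$$

### Step 1: eliminating the neck

Suppose that $\int_\Omega\nabla w\cdot\nabla\zeta+f\zeta=0$ for all $\zeta\in H^1(\Omega)$, with $\|\nabla w\|_2+\|f\|_\infty\le C$.

Take a cutoff $\xi$ that vanishes on $B_{2\delta}(x_i)$, equals one outside $B_{3\delta}(x_i)$, and satisfies $|\nabla\xi|\le C/\delta$. For $\psi\in W^{1,\tilde p}(D_i)$, the function $\xi(\psi-\psi(x_i))$ extends by zero to an element of $H^1(\Omega)$. By the Hölder and Morrey inequalities, it differs from $\psi-\psi(x_i)$ by $O(\delta^\gamma)\|\psi\|_{W^{1,\tilde p}}$ in $H^1(D_i)$. Hence
$$\int_{D_i}\nabla w\cdot\nabla\psi+f\,(\psi-\psi(x_i))=O(\kappa^\infty)\|\psi\|_{W^{1,\tilde p}}.\tag{18}$$
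Taking $\psi=R_ig$ with $g\in L^{p'}$, we obtain by duality
$$w-\bar w_i=\Big(\int_{D_i}f\Big)G_i-R_if+O(\kappa^\infty).\tag{19}$$
In particular, (8) gives $h-\bar h_i=\sigma_i\kappa G_i+O(\kappa^\infty)$.

Now set
$$f=W'(u),\qquad q=\int_{D_1}f,\qquad\omega=q/\kappa.$$
Since $\int_\Omega f=0$, we have $\int_{D_2}f=-q+O(\kappa^\infty)$. On $D_i$ put
$$y=(u-\bar u_i)/\kappa,\qquad V=W'[\bar u_i,\bar u_i+\kappa y],$$
so that $f=W'(\bar u_i)+\kappa Vy$ and $\bar y_i=0$. Up to errors $O(\kappa^\infty)$, we have
$$\omega=\bar u_2-\bar u_1+\kappa\sum_i\sigma_i\int_{D_i}VyG_i,\tag{20}$$
$$(1+m_iR_i)y=\sigma_i\omega G_i-R_i((V-m_i)y),\tag{21}$$
$$\sigma_i|D_i|W'(\bar u_i)=\kappa\Big(\omega-\sigma_i\int_{D_i}(V-m_i)y\Big).\tag{22}$$
Equation (20) comes from $\kappa(\bar u_2-\bar u_1)=\int\nabla u\cdot\nabla h=-\int fh$, where the neck contributes $O(|N|^{1/2})$. Equation (21) is (19) for $u$. Equation (22) restates the value of $\int_{D_i}f$.

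The neck enters this system only through $\kappa$.

### Step 2: a priori bounds

We have $\kappa\int_{D_i}VyG_i=\int_{D_i}fG_i\to0$, so (20) gives $\omega\to b$. Also $\|V-m_i\|_{L^2(D_i)}\to0$, and
$$\|R_i((V-m_i)y)\|_p\le C\|V-m_i\|_2\|y\|_2.$$
Absorbing this term in (21) shows that $y$ is bounded in every $L^p$. The bracket in (22) therefore tends to $b>0$.

By admissibility, $\sigma_iW'(a_i+\sigma_it)=\Phi_i(t)^{\nu_i}$ for small $t\ge0$, where $\Phi_i$ is a smooth increasing local diffeomorphism fixing $0$. Since $\sigma_i(\bar u_i-a_i)\ge0$, equation (22) becomes
$$\bar u_i=a_i+\sigma_i\Phi_i^{-1}\bigg(\Big(\frac{\kappa}{|D_i|}\Big)^{1/\nu_i}\Big(\omega-\sigma_i\int_{D_i}(V-m_i)y+O(\kappa^\infty)\Big)^{1/\nu_i}\bigg).\tag{23}$$
In particular $\bar u_i=a_i+O(s)$.

### Step 3: induction

Say that a quantity belongs to $\mathcal E_l$ if it is a polynomial in $s$, with coefficients independent of the neck, plus $O(s^l)$. We claim that, for all $l\ge0$,
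$$\omega,y\in\mathcal E_l,\qquad\bar u_i\in\mathcal E_{l+1}.$$
Step 2 is the case $l=0$.

Assume the claim for $l$. By Taylor's formula and Hölder's inequality, $V-m_i\in\mathcal E_{l+1}$, with zero constant term. Hence $(V-m_i)y$ and $\kappa Vy$ belong to $\mathcal E_{l+1}$. Equation (20) now gives $\omega\in\mathcal E_{l+1}$, and (21) gives $y\in\mathcal E_{l+1}$. Finally (23) gives $\bar u_i\in\mathcal E_{l+2}$, because $\kappa^{1/\nu_i}$ is a positive integer power of $s$ and $b>0$.

This proves the expansion of $u=\bar u_i+\kappa y$. Testing (1) with $u$ gives
$$F(u)=F_0+\frac{bq}2+\sum_i\int_{D_i}\Big(W(u)-W(a_i)-\frac12(u-a_i)W'(u)\Big)+O(|N|),\tag{24}$$
and the expansion of $F(u)$ follows.

### Step 4: formula (4)

Let $\nu_1=\nu_2=1$. Then $u-a_i=O(\kappa)$, and $g:=f-m_i(u-a_i)=O(\kappa^2)$. Using $S_i$ in place of $R_i$ in (18) gives
$$u-a_i=\sigma_iq\Gamma_i-S_ig+O(\kappa^\infty).$$
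Consequently $g=\frac12W'''(a_i)q^2\Gamma_i^2+O(\kappa^3)$ and $f=\sigma_iqm_i\Gamma_i-\Delta S_ig+O(\kappa^\infty)$.

The mean of $\Gamma_i$ is $1/(m_i|D_i|)$. So (16) gives
$$\bar u_i-\int_{D_i}fG_i=a_i+\sigma_iq\rho_i-\int_{D_i}\Gamma_ig+O(\kappa^\infty).$$
Equation (20) becomes $q/\kappa=b-\rho q+\frac12Tq^2+O(\kappa^3)$. Therefore
$$q=\frac b{\kappa^{-1}+\rho}+\frac12Tb^2\kappa^3+O(\kappa^4).$$
The sum in (24) equals $-\frac1{12}Tb^3\kappa^3+O(\kappa^4)$, and (4) follows. ∎

### Application to the necks (2)

Such a neck contains a rectangle of length $2\varepsilon$ and height $c\delta$. The means of $h$ on its two ends differ by at most $C(\kappa\varepsilon/\delta)^{1/2}$. Comparing means on dyadic half-discs shows that each differs from the adjacent $\bar h_i$ by at most $C(\kappa|\log\delta|)^{1/2}$. Thus
$$\kappa^{-1}\le C(|\log\delta|+\varepsilon/\delta).\tag{25}$$
Theorem 4 therefore applies, with $C\delta$ in place of $\delta$, whenever $\varepsilon/\delta\le|\log\delta|^C$.

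To prove (5), let $\delta=\ell\varepsilon$. Let $v$ be the harmonic Neumann function on the blown-up domain from [MS15, Theorem 4.3], normalized to grow like $\pm\frac1\pi\log|x|$ in the two half-planes. Reflection across the flat boundaries gives the expansions
$$v(x)=\pm\tfrac1\pi\log|x\mp(1,0)|+v_\pm+O(|x|^{-1}),\qquad G_i(x)=-\tfrac1\pi\log|x-x_i|+g_i+O(|x-x_i|),$$
which may be differentiated. Put $Y=\frac2\pi|\log\varepsilon|+v_+-v_-+g_1+g_2$.

Define $H=v(x/\varepsilon)+\frac1\pi|\log\varepsilon|+g_1-v_-$ in and near the neck. In the rest of $D_1$ put $H=G_1$, and in the rest of $D_2$ put $H=Y-G_2$. Glue these functions by radial cutoffs on $\sqrt\varepsilon<|x-x_i|<2\sqrt\varepsilon$, which preserves the Neumann condition.

The mismatch on these half-annuli is $O(\sqrt\varepsilon)$, with bounded gradient. Hence
$$-\Delta H=\frac{1_{D_2}}{|D_2|}-\frac{1_{D_1}}{|D_1|}+\mathcal R,$$
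where $\mathcal R=O(\varepsilon^{-1/2})$ is supported in a subset of $D$ of area $O(\varepsilon)$. Test with $h$, which is bounded in $L^4(D)$, and use (8). This gives $\kappa(\bar H_2-\bar H_1)=1+O(\varepsilon^{1/4})$. Since $\bar H_2-\bar H_1=Y+O(\varepsilon|\log\varepsilon|)$, we obtain (5).

## 6. Proof of Proposition 2

**(i)** Fix $\lambda\in(\tau,1)$. Place a square $\Sigma$ of side $s\to0$ midway between two unit squares. Join it to each of them by a rectangular channel of length $s$ and width $\delta=\lambda s^3/2$, so that $\Omega$ is symmetric under $x\mapsto-x$. Conditions (G1) and (G2) hold.

Let $\|\varphi\|_{H^1}=1$, and let $\bar\varphi_\Sigma$ be its mean on $\Sigma$. For a channel $\mathcal C$, let $e$ and $e'$ be the means of $\varphi$ on its ends at the chamber and at $\Sigma$, respectively. The $L^4$ trace inequality and Cauchy–Schwarz give
$$|e|\le C\delta^{-1/4},\qquad|e'-\bar\varphi_\Sigma|\le C(s/\delta)^{1/4},\qquad|e-e'|^2\le\frac s\delta\int_{\mathcal C}|\nabla\varphi|^2.$$
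Thus $s^2\bar\varphi_\Sigma^2\le\frac2\lambda\int_{\mathcal C}|\nabla\varphi|^2+o(1)$. Average this over the two channels. Since $\int_\Sigma\varphi^2=s^2\bar\varphi_\Sigma^2+O(s^2)$ and $\int_{\mathcal C}\varphi^2=O(s)$, we obtain (9), and hence (G3).

Lemma 7 gives a pattern $u\to(-1,1)$, with $\|\nabla u\|_2^2=-\int uW'(u)\to0$. Suppose $u$ is odd in $x$. Then its mean on $\Sigma$ vanishes, so $\int_\Sigma u^2=o(s^2)$. Let $\varphi$ equal $1$ on $\Sigma$, vanish on $D$, and be affine in the channels. Then
$$Q_u(\varphi)=(\lambda-1+o(1))s^2<0,$$
a contradiction. So $u^*(x,y)=-u(-x,y)$ is a second pattern converging to $(-1,1)$. The four patterns $\pm u,\pm u^*$ are distinct.

**(ii)** Choose a smooth $W$ whose derivative has exactly the zeros $0,\frac12,1$ and the signs $-,+,-,+$. Let $W'$ be affine near $\pm\infty$, and let
$$W'(t)=e^{-1/t}(2+\sin t^{-2})\qquad\text{for small }t>0.$$
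Put $a=(0,1)$. Since $\delta=\varepsilon$, we have $\eta=O(\varepsilon)=o(\kappa)$ by (25).

In the range $0.4\kappa\le|D_1|e^{-1/t}\le0.6\kappa$, the number of oscillations of $\sin t^{-2}$ tends to infinity. This range therefore contains disjoint intervals $[t_-,t_+]$, whose number tends to infinity, with
$$|D_1|W'(t_-)\le0.6\kappa,\qquad|D_1|W'(t_+)\ge1.2\kappa.$$

For any sequence of such intervals, let $u$ minimize $F$ subject to $\|u-a\|_{L^2(D)}\le d_0$ and $\bar u_1\in[t_-,t_+]$. The first paragraph of the proof of Lemma 7 holds here without the restriction on the range, because $0$ and $1$ are two-sided minima and $W$ is bounded below. Comparison with $t_-+(1-t_-)h$ therefore gives $u\to a$, and the first constraint is inactive.

Thus (1) holds for test functions with zero means. Since $W''$ is bounded and $u$ is bounded in $H^1$, (15) applies and gives $\|z\|_{H^1}=o(\sqrt\kappa)$. Hence $\|u-\bar u_i\|_{L^2(D_i)}=o(\sqrt\kappa)$. Using (8), (14) and Taylor's formula, with $W'''$ bounded, we find
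$$F'(u)[1-h]=-\kappa(\bar u_2-\bar u_1)+\int_\Omega W'(u)(1-h)=|D_1|W'(\bar u_1)-\kappa+o(\kappa).$$

The direction $1-h$ increases $\bar u_1$. This derivative is negative if $\bar u_1=t_-$ and positive if $\bar u_1=t_+$, and either case contradicts minimality. So $t_-<\bar u_1<t_+$, and $u$ is an unconstrained $H^1$-local minimizer. Testing (1) with truncations gives $0\le u\le1$, so $u$ is a pattern.

The sequence of intervals was arbitrary. For large $j$, each interval therefore contains the mean $\bar u_1$ of a pattern. ∎
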